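\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm,thm-restate}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcounter{prot}
\newenvironment{protocol}[1]{\refstepcounter{prot}\begin{tcolorbox}[breakable]\begin{center}\textbf{Protocol~\theprot: #1}\end{center}}{\end{tcolorbox}}

\title{Tight List Decoding Bounds for Codes with\\ Any Number of Feedback Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code with noiseless feedback lets the sender adapt to what the receiver has heard. Over an alphabet of size $q$, correcting a $1-\frac{1+\eps}{q}$ fraction of adversarial errors without feedback takes lists of size $\Theta_q(1/\eps^2)$. Gupta and Zhang conjectured that binary codes with feedback after every bit need only logarithmic lists.

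We determine the optimal list size, up to constant factors, for every alphabet and every number of feedback rounds. If the transmission consists of $r$ batches with feedback in between, then as $\eps\to0$ it is
\[
\Theta_q\Big(\log\frac1\eps+\frac1{r\eps^2}\Big).
\]
Thus rounds and list size are interchangeable until the list size reaches a logarithmic floor, which we locate to within an additive $4q$. In particular, an exponential gain from feedback exists, and it requires exponentially many rounds. Our codes attain the tradeoff at any fixed fraction of the list decoding capacity.
\end{abstract}

\tableofcontents

\section{Introduction}

Alice has a message $x\in\{0,1\}^k$, which she sends to Bob as $n$ symbols from an alphabet of size $q$. An adversary changes some fraction of the symbols on the way. In Berlekamp's model of \emph{noiseless feedback}~\cite{Ber64}, Alice is told what Bob has received and may use this to choose what she sends next. For $q=2$, feedback raises the fraction of errors that can be uniquely corrected from $\frac14$ to $\frac13$.

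If Bob may output a \emph{list} of $\ell$ candidates~\cite{Eli57,Woz58}, the error fraction can be pushed towards $1-\frac1q$, at which point he might be hearing pure noise. We write the error fraction as
\[
\alpha(\eps):=1-\frac{1+\eps}{q},\qquad 0<\eps<1,
\]
and ask how long the list must be. Without feedback, the answer is $\Theta_q(1/\eps^2)$~\cite{Bli86,GV10}.

The same question with feedback was raised by Shayevitz~\cite{Sha09}. Gupta and Zhang~\cite{GZ25} proved that a binary feedback code with list size $\ell$ has radius at most $\frac12-\frac1{2^{\ell+2}-2}$, and that this is attained for $\ell=2$. They conjectured that the radius does approach $\frac12$ exponentially fast, which means that $\ell=O(\log\frac1\eps)$ suffices. They left open even whether feedback improves on the order $1/\eps^2$.

Feedback after every symbol is a strong resource, and much work asks how little of it will do. The standard measure is the number of \emph{batches}: Alice sends a block of symbols, learns what arrived, and repeats. Pelc~\cite{Pel02} asked how many batches are needed to match full adaptivity. For unique decoding, a number of batches that depends only on the desired accuracy is enough~\cite{GGZ23}. To our knowledge, no tradeoff between batches and list size was known.

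In this paper we determine that tradeoff over its whole range, from no feedback to full feedback.

\subsection{Results And Further Discussion}

Let $L_q(\eps,r)$ be the least list size with which a $q$-ary code using $r$ batches can correct an $\alpha(\eps)$ fraction of errors, for arbitrarily long messages. Here $r=1$ means no feedback, and $r=\infty$ (with $1/r=0$) means full feedback. Throughout, $\rho:=\frac q{q-1}$.

We begin with an impossibility result. It holds at every rate, even if the batch lengths are chosen adaptively.

\begin{restatable}{theorem}{attack}\label{thm:attack}
For every $q\ge2$ there is a $c_q>0$ such that, for all $\eps\in(0,1)$ and $r\in\bbN\cup\{\infty\}$,
\[
L_q(\eps,r)\ \ge\ \max\Big\{\log_\rho\frac1\eps-4q,\ \frac{c_q}{r\eps^2}\Big\}.
\]
\end{restatable}

Our second result gives matching codes. Let $H_q$ be the $q$-ary entropy function.

\begin{restatable}{theorem}{codes}\label{thm:codes}
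Let $q\ge2$, $r\in\bbN\cup\{\infty\}$ and $0<\eps_0<\eps<1$, and put $\eta=(\eps-\eps_0)/7$. There is an $(\ell,\alpha(\eps))$-list feedback code with at most $r$ batches, all of equal length, that has rate $1-H_q(\alpha(\eps_0))$ and list size
\[
\ell\ \le\ \log_\rho\frac1\eta+q+\frac{q^4}{r\eta^2}.
\]
\end{restatable}

The volume bound $1-H_q(\alpha(\eps))$ on the rate holds with feedback too, and this quantity is asymptotic to a constant times $\eps^2$ as $\eps\to0$. Taking $\eps_0=(1-\gamma)\eps$ therefore gives a $(1-\gamma)^2-o(1)$ fraction of the best possible rate. Taking $\eps_0=\eps/8$ and using $\log_\rho8\le3q$ gives our main theorem.

\begin{theorem}\label{thm:main}
For all $q\ge2$, $\eps\in(0,1)$ and $r\in\bbN\cup\{\infty\}$,
\[
\max\Big\{\log_\rho\frac1\eps-4q,\ \frac{c_q}{r\eps^2}\Big\}\ \le\ L_q(\eps,r)\ \le\ \log_\rho\frac1\eps+4q+\frac{64q^4}{r\eps^2}.
\]
In particular, $L_q(\eps,r)=\Theta_q\big(1+\log\frac1\eps+\frac1{r\eps^2}\big)$ and $\big|L_q(\eps,\infty)-\log_\rho\frac1\eps\big|\le4q$.
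\end{theorem}

Up to constants, then, $r$ batches divide the classical list size by $r$, until the logarithmic term takes over. The same tradeoff holds when feedback arrives continuously but with a delay of $n/r$ symbols (Corollary~\ref{cor:delay}).

For binary codes it is natural to fix $\ell$ instead. Let $\frac12-\delta(\ell,r)$ be the optimal $\ell$-list decoding radius with $r$ batches.

\begin{restatable}{corollary}{radius}\label{cor:radius}
With absolute implied constants,
\[
\delta(\ell,r)=\Theta\Big(\frac1{\sqrt{r\ell}}\Big)\ \text{ for }r\le2^\ell,
\qquad
\delta(\ell,r)=\Theta(2^{-\ell})\ \text{ for }r\ge4^\ell.
\]
For all $r$, we have $\Omega\big(2^{-\ell}+(r\ell)^{-1/2}\big)\le\delta(\ell,r)\le O\big(2^{-\ell}+r^{-1/2}\big)$.
\end{restatable}

At $r=1$ this is the order of Blinovsky's bound~\cite{Bli86}, and at $r=\infty$ it confirms the conjecture of~\cite{GZ25}. It also answers Pelc's question for list decoding up to a factor $O(\ell)$. To come within a constant factor of the full-feedback gap, $4^\ell$ batches suffice and $\Omega(4^\ell/\ell)$ are necessary. Any polynomial number of batches leaves the gap polynomially large.

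Several questions remain. We do not determine the constant in front of $1/(r\eps^2)$, and our two bounds on it depend differently on $q$. Our codes come from the probabilistic method and are not claimed to be efficient. It would also be interesting to find the tradeoff when the feedback can itself be corrupted, as in~\cite{GKZ22}.

\subsection{Related Works}

\subsubsection{Error Correcting Codes with Feedback}

Unique decoding with feedback goes back to Berlekamp~\cite{Ber64} for $q=2$; see~\cite{ADL06} for larger alphabets. The closest work to ours is~\cite{GZ25}, which treats binary codes with full feedback. The logarithmic term in Theorem~\ref{thm:attack} extends their attack to all alphabets. Their analysis for $\ell=2$ follows a weighted sum of the leading coin positions, and our potential also starts from such a sum. They show that the strategy of Spencer and Winkler~\cite{SW92} misses their bound for $\ell=3$. We use a different strategy.

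\paragraph{Adaptive Search with Lies.}
A feedback code is the same as a strategy in the R\'enyi--Ulam game, in which a questioner locates an unknown item although some answers are false~\cite{Pel02}. Our results describe that game when questions have $q$ possible answers, are asked in $r$ batches, and need only narrow the item down to $\ell$ candidates.

\paragraph{Limited Feedback.}
Two-batch search with lies is studied in~\cite{ACDV09}. Haeupler, Kamath and Velingker~\cite{HKV15} limit the length of the feedback, and Gupta, Guruswami and Zhang~\cite{GGZ23} limit both its length and its number of rounds. Braverman et al.~\cite{BEKSZ22} trade rounds against resilience for binary erasures and bit flips. All of these concern unique decoding. Joshi et al.~\cite{JMZBJ25} use a small amount of feedback to list decode efficiently near capacity; their focus is running time and feedback length.

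\subsubsection{List Decoding}

Without feedback, the zero-rate radius for each list size is due to Blinovsky~\cite{Bli86} for $q=2$; see~\cite{RYZ24} for general $q$. Guruswami and Vadhan~\cite{GV10} prove the $\Omega_q(1/\eps^2)$ bound on list size directly. Their attack pushes the received word towards the plurality of a few codewords. With feedback, Bob can react after the first push, so we need an attack whose gains accumulate however he reacts.

Our proofs use some classical tools: the Moreau envelope~\cite{Mor65}, Graham's greedy rule for load balancing~\cite{Gra69}, a normalization in the spirit of Lewis's change of density~\cite{Lew78}, and exponential moments of list sizes, as in~\cite{GHSZ02}.

\section{Definitions}

We first define codes with a bounded number of batches.

\begin{definition}[$(\ell,\alpha)$-List Feedback Code with $r$ Batches]
Such a code is a family of deterministic protocols $\{\pi_k\}_{k\in\bbN}$ of the following form.
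\begin{itemize}
\item Alice holds $x\in\{0,1\}^k$ and sends $n=n(k)$ symbols of $\bbZ_q$ in at most $r$ consecutive batches.
\item Before each batch she learns everything Bob has received. The length of the batch is a function of this information. Its content is a function of this information and $x$.
\item Bob outputs at most $\ell$ messages. They must include $x$ whenever at most $\alpha n$ symbols were changed.
\end{itemize}
The rate of the code is $\liminf_k k/(n\log_2q)$.
\end{definition}

Considering runs without errors shows that $2^k\le\ell q^n$. So in an impossibility proof we may take both $k$ and $n$ as large as we like.

\paragraph{The Coin Game Reformulation.}
As in~\cite{SW92,GZ25}, we argue about a game with one coin for each message. We record each coin's agreement with the received symbols, centered so that pure noise contributes zero on average.

\begin{definition}[Coin Game with $r$ Batches]
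Bob and Eve play with $K$ coins, each of initial \emph{score} $0$. The game lasts $n$ rounds, divided into at most $r$ batches. In each batch, Bob announces a length $m$ and gives every coin $i$ a word $v_i\in\bbZ_q^m$. Eve then picks $y\in\bbZ_q^m$, and the score of coin $i$ changes by
\[
\Delta_i:=\frac1n\sum_{t=1}^m\big(q\cdot\one[v_i(t)=y(t)]-1\big).
\]
Eve wins if more than $\ell$ coins finish with score at least $\eps$.
\end{definition}

The word $v_i$ is what Alice would send if her message were $i$, and $y$ is what Bob receives. A coin finishes with score at least $\eps$ exactly when it disagrees with Eve's symbols in at most $\alpha(\eps)n$ rounds. Hence a protocol for $K$ messages with list size $\ell$ is the same as a winning strategy for Bob.

\paragraph{Notation.}
\begin{itemize}
\item For a batch of length $m$ we write $\tau=m/n$. Note that $-\tau\le\Delta_i\le(q-1)\tau$.
\item We write $u_+=\max\{u,0\}$, applied coordinatewise to vectors. The $j$'th largest coordinate of $z$ is $z_{(j)}$, and $\|\cdot\|$ is the Euclidean norm.
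\item Since $\ln\rho\ge1/q$, we have $\log_\rho u\le q\ln u$ for $u\ge1$.
\end{itemize}

\section{Lower Bounds on the List Size}

In this section we give two strategies for Eve, one for each term in the following theorem.

\attack*

\subsection{Full Feedback: The Logarithmic Term}

Here Eve plays one round at a time, so her strategy works for every $r$. Following the idea of~\cite{GZ25}, she tracks a set of coins and delivers the symbol that is most popular among them. The set cannot be split evenly, so its average score rises. Bob may steer this gain into a single coin, but eventually that coin has all the agreements it needs. Eve then banks it and continues with a smaller set.

Let $A=\lceil(1+\eps)n/q\rceil$. The \emph{deficit} of a coin is $(A-\text{its number of agreements so far})_+$. Eve may \emph{retire} a coin of deficit $0$, and such a coin is certain to finish with score at least $\eps$. Let $T$ be the number of rounds remaining. We say that Eve is at \emph{level} $u\in\bbN$ if she has $q(u-1)$ unretired coins whose deficits sum to at most $uT$.

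\begin{lemma}\label{lem:level}
If Eve is at level $u$ and $1\le u'<u$, then she can reach level $u'$ while retiring $\lfloor q(u-u')/u\rfloor$ coins.
\end{lemma}

\begin{proof}
Let $N=q(u'-1)+\lfloor q(u-u')/u\rfloor$. Then $N\le q(u-1)u'/u$. So among her $q(u-1)$ coins, the $N$ with the smallest deficits have total deficit at most $u'T$. She tracks only these.

While she tracks more than $q(u'-1)$ coins, she does the following. If one has deficit $0$, she retires it and stops tracking it. Otherwise the total deficit is positive, so $T>0$. In the next round, at least $u'$ tracked coins share a symbol, and she delivers that symbol. The total deficit falls by at least $u'$ and $T$ falls by $1$. Thus the total deficit remains at most $u'T$ throughout, and the process ends at level $u'$.
\end{proof}

\begin{lemma}\label{lem:log}
$L_q(\eps,\infty)\ge\log_\rho\frac1\eps-4q$.
\end{lemma}

\begin{proof}
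Let $u_0=\lceil1/\eps\rceil$. Then $(u_0-1)(1+\eps)<u_0$, so $q(u_0-1)A\le u_0n$ for large $n$. Hence Eve starts at level $u_0$. Let $R(u)$ be the largest number of coins she can retire from level $u$ by repeated use of Lemma~\ref{lem:level}. It suffices to show that $R(u)\ge\log_\rho u-4q$.

For $u\le q$, she descends one level at a time, which gives
\[
R(u)\ge\sum_{i=2}^u\lfloor q/i\rfloor\ge q\ln u-2q\ge\log_\rho u-2q.
\]
For $u\ge q-1$ we prove $R(u)\ge\log_\rho(u+q)-4q$ by induction. The cases $u\in\{q-1,q\}$ follow from the display, as $u+q\le3u$. For $u>q$, take $u'=\lfloor u/\rho\rfloor\ge q-1$. This step retires at least one coin, and $u'+q\ge u/\rho+q-1=(u+q)/\rho$.
\end{proof}

\subsection{Few Batches: The Polynomial Term}

Uniformly random symbols leave every score near $0$. Eve instead samples the symbols of each batch from randomly biased distributions. She chooses the bias so that each of $N$ tracked coins receives a mean-zero kick of size about $\tau/\sqrt N$, however Bob has correlated their words. Each score is then a martingale with standard deviation about $1/\sqrt{rN}$. So each coin has a constant chance of finishing that high, and Bob cannot confine the gains to a few coins.

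Fix a batch with words $v_1,\dots,v_N\in\bbZ_q^m$. Let $\Omega=[m]\times\bbZ_q$, and let $\langle\cdot,\cdot\rangle$ be the inner product for the uniform probability measure on $\Omega$. Define
\[
c_i(t,a)=q\cdot\one[v_i(t)=a]-1.
\]
Then $\sum_ac_i(t,a)=0$ for each $t$, $\langle c_i,c_i\rangle=q-1$, and $c_i^2\ge1$ everywhere.

\begin{lemma}\label{lem:noise}
There is a random function $\zeta:\Omega\to[-1,1]$ such that each $X_i:=\langle c_i,\zeta\rangle$ satisfies
\[
\E X_i=0,\qquad\E X_i^2\ge\frac1{2e(q-1)N},\qquad\E e^{uX_i}\le\exp\Big(\frac{u^2(q-1)}{2N}\Big)\ \text{ for all real }u.
\]
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_D$ be an orthonormal basis for the span of the $c_i$, so $D\le N$. Let $g$ be a standard Gaussian vector in $\mathbb{R}^D$, and put
\[
\nu=\Big(N+\sum_j\varphi_j^2\Big)^{-1/2},\qquad G=\nu\sum_jg_j\varphi_j,\qquad\zeta=\sin G.
\]
Each $G(\omega)$ is a centered Gaussian of variance at most $1$, so $\E\cos G(\omega)\ge e^{-1/2}$. Also $\nu\le N^{-1/2}$. By Jensen's inequality, the average of $\nu$ over $\Omega$ is at least $(2N)^{-1/2}$.

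The variable $X_i$ is an odd function of $g$, so it has mean zero. Its derivatives are
\[
\partial X_i/\partial g_j=\langle c_i\nu\cos G,\varphi_j\rangle.
\]
By Bessel's inequality, $\|\nabla X_i\|^2\le(q-1)/N$. A mean-zero $L$-Lipschitz function $X$ of a standard Gaussian vector satisfies $\E e^{uX}\le e^{u^2L^2/2}$~\cite[Theorem 5.5]{BLM13}. This gives the third claim.

For the second, let $Y=\sum_j\langle c_i,\varphi_j\rangle g_j$, so that $\E Y^2=q-1$. We use Gaussian integration by parts and the fact that $c_i$ lies in the span of the $\varphi_j$:
\[
\E[X_iY]=\sum_j\langle c_i,\varphi_j\rangle\,\big\langle c_i\nu\,\E\cos G,\varphi_j\big\rangle=\big\langle c_i\nu\,\E\cos G,\ c_i\big\rangle\ge(2eN)^{-1/2}.
\]
The claim follows from Cauchy--Schwarz.
\end{proof}

\begin{protocol}{Eve's Procedure Against $r$ Batches}\label{prot:eve}
Eve tracks $N$ fixed coins. In batch $b$, of relative length $\tau_b$, she does the following.
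\begin{enumerate}
\item She takes the largest $\theta_b\in[0,1]$ such that $\sum_{b'\le b}\theta_{b'}^2\tau_{b'}^2\le1/r$.
\item She samples $\zeta$ from Lemma~\ref{lem:noise}. Let $\bar\zeta(t)$ be the average of $\zeta(t,a)$ over $a\in\bbZ_q$.
\item Independently for each $t$, she sets $y(t)=a$ with probability $\frac1q\big(1+\frac{\theta_b}2(\zeta(t,a)-\bar\zeta(t))\big)$.
\end{enumerate}
\end{protocol}

\begin{lemma}\label{lem:poly}
Let $\gamma=1/(120q^3)$. For finite $r$, we have $L_q(\eps,r)\ge\gamma^4/(1024\,r\eps^2)$.
\end{lemma}

\begin{proof}
Let $N=\lfloor\gamma^2/(64r\eps^2)\rfloor$. If $N=0$, the claimed bound is less than $1$. Otherwise Eve runs Protocol~\ref{prot:eve}. There are at most $r$ batches and $\sum_b\tau_b=1$, so $\sum_b\tau_b^2\ge1/r$. Hence $\sum_b\theta_b^2\tau_b^2=1/r$ in every run.

Fix a tracked coin $i$. Given the past and $\zeta$, its expected gain in batch $b$ is $\theta_b\tau_bX_i/2$. Let $S$ be the sum of these terms over all batches. The final score is $S+S'$, where the sampling error $S'$ is a sum of $n$ martingale differences, each with range $q/n$. Thus $\E S'^2\le q^2/(4n)$.

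Put $\sigma^2=(q-1)/(4rN)$. Both $\theta_b$ and $\tau_b$ are determined before $\zeta$ is sampled. Applying Lemma~\ref{lem:noise} conditionally in each batch gives
\[
\E S=0,\qquad\E S^2\ge\frac{\sigma^2}{6q^2},\qquad\E e^{uS}\le e^{u^2\sigma^2/2}.
\]
The last bound implies $\E S^2\le\sigma^2$ and $\E S^4\le16\sigma^4$. By H\"older's inequality,
\[
\E S_+=\tfrac12\E|S|\ge\frac{(\E S^2)^{3/2}}{2(\E S^4)^{1/2}}\ge\gamma\sigma.
\]
The Paley--Zygmund inequality for $S_+$ now gives $\Pr[S\ge\gamma\sigma/2]\ge\gamma^2/4$.

By the choice of $N$, we have $\gamma\sigma/2\ge2\eps$. For large $n$, Chebyshev's inequality gives $\Pr[|S'|>\eps]\le\gamma^2/8$. So each tracked coin finishes with score at least $\eps$ with probability at least $\gamma^2/8$. In some run, at least $\gamma^2N/8\ge\gamma^4/(1024\,r\eps^2)$ coins do so.
\end{proof}

Lemmas~\ref{lem:log} and~\ref{lem:poly} prove Theorem~\ref{thm:attack}, with $c_q=\gamma^4/1024$.

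\section{Optimal Codes with $r$ Batches}

In this section we give Bob a matching strategy.

\codes*

We first describe the idea. Bob controls a weighted sum of the $\ell+1$ highest scores. If he spreads the weight evenly over the $q$ symbols in every round, Eve cannot raise this sum. Coins are indivisible, so he gives the \emph{highest} coins \emph{small} weights, growing geometrically with rank, and uses them to fill the gaps. About $\log_\rho\frac1\eta$ such coins reduce the imbalance to $\eta$.

The difficulty is that ranks change during a batch, while Bob cannot react. We therefore smooth the weighted sum at a scale $\kappa$. Eve can then gain only a second-order amount, about $\tau^2/\kappa$ per batch and $1/(r\kappa)$ in total. If the bulk of the weight is shared by $h$ coins, smoothing changes the sum by about $\kappa/h$. Both errors are $O(\eta)$ once $h$ is about $1/(r\eta^2)$.

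\subsection{The Coin Game Strategy}

If $r=\infty$, replace it by any integer larger than $q^4/\eta^2$. Let $n$ be a large multiple of $r$, and set
\[
m=n/r,\qquad\tau=1/r,\qquad h=q+\Big\lfloor\frac{q^4}{r\eta^2}\Big\rfloor,\qquad\kappa=\eta h.
\]
All parameters other than $n$, $m$ and the number of coins $K$ stay fixed as $n$ grows.

\paragraph{Weights.}
Let $J\ge0$ be the number of integers $j\ge1$ with $\eta\rho^{j-1}/(q-1)<1/h$. Put $\ell=J+h-1$ and
\[
w_j=\begin{cases}\eta\rho^{j-1}/(q-1)&1\le j\le J,\\1/h&J<j\le\ell+1,\\0&j>\ell+1.\end{cases}
\]
Thus $w_1<\dots<w_{J+1}=\dots=w_{\ell+1}$. Since $h\ge q$, we have $\eta\rho^J<1$, so $\ell$ satisfies the bound in the theorem. Summing the geometric series gives
\begin{align}
\sum_{i\le j}w_i=\eta(\rho^j-1)&\le qw_j&&(1\le j\le J),\label{eq:geom}\\
(q-1)w_j&\le\eta+\sum_{i<j}w_i&&(1\le j\le J+1).\label{eq:fill}
\end{align}
It follows from~\eqref{eq:geom} that $\sum_jw_j\le1+q/h\le2$, and so $\|w\|^2\le2/h$.

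\paragraph{Adjusted scores.}
Let $\xi$ equal $q-1$ with probability $1/q$ and $-1$ otherwise. Its large deviation rate $I(u)$, for $0\le u\le q-1$, is the Kullback--Leibler divergence between Bernoulli variables of means $(1+u)/q$ and $1/q$. We have $I(0)=I'(0)=0$ and $I''\ge4/q^2$. Set
\[
\lambda=I'(\eps_0),\qquad s_0=I(\eps_0)/\lambda,\qquad d=\eps_0-s_0+\eta,\qquad K=\lfloor e^{nI(\eps_0)}\rfloor.
\]
Since $I(\eps_0)=(1-H_q(\alpha(\eps_0)))\ln q$, this number of coins gives the stated rate. Convexity of $I$ and Legendre duality give
\begin{equation}\label{eq:tangent}
d\ge\eta,\qquad I(u)\ge\lambda(u-d+\eta),\qquad\ln\E e^{\lambda\xi}=\lambda(d-\eta).
\end{equation}
The \emph{adjusted score} $s_i$ of coin $i$ after $b$ batches is its score minus $s_0+b\tau d$. A batch thus changes $s_i$ to $s_i'=s_i+\Delta_i-d\tau$.

\paragraph{Potentials.}
For $z\in\mathbb{R}^K$ let $f(z)=\sum_jw_jz_{(j)}$. Our main potential is a one-sided Moreau envelope of $f$:
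\begin{equation}\label{eq:F}
F(s)=\min_{z\ge0}\Big\{f(z)+\frac{\|(s-z)_+\|^2}{2\kappa}\Big\}.
\end{equation}
As $f$ is monotone, we may restrict to $0\le z\le s_+$, so the minimum is attained. A second potential controls the exponentially many coins with negative adjusted score:
\[
B(s)=\sum_i\beta(s_i),\qquad\beta(u)=\min\{1,e^{\lambda nu}\}.
\]
At the start of the game, $F(s)=0$ and $B(s)=Ke^{-\lambda ns_0}\le1$.

Finally, the \emph{overshoot} of coin $i$ in a batch is
\[
e_i=\begin{cases}(|\Delta_i|-\eta\tau)_+&\text{if }s_i>0,\\(s_i')_+&\text{if }s_i\le0.\end{cases}
\]

\begin{protocol}{Bob's Strategy for One Batch}\label{prot:bob}
All choices and ties are resolved by a fixed rule, so Alice can reproduce them from the feedback.
\begin{enumerate}
\item Take a minimizer $z$ in~\eqref{eq:F}. Give coin $i$ the \emph{mass} $p_i=(s_i-z_i)_+/\kappa$.
\item Number the coins so that $z_1\ge z_2\ge\cdots$. Let $a$ be the largest integer in $\{0,\dots,J\}$ such that $z_1>\dots>z_a>z_{a+1}$. Coins $1,\dots,a$ are \emph{leaders} and the rest are \emph{followers}.
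\item Sort the followers by decreasing mass and cut them into consecutive groups of $q$, of which the last may be smaller. Give each group a word $C\in\bbZ_q^m$. Its members receive $C,C+1,\dots$, where the shift is added to every coordinate. Choose the group words so that for every $y\in\bbZ_q^m$,
\begin{equation}\label{eq:good}
\sum_{\text{followers }i}e_i^2\le q^4\tau^2\qquad\text{and}\qquad\sum_{\text{followers }i}\beta(s_i')\le2B(s)+q^2m.
\end{equation}
\item In each round of the batch, place the leaders in the order $a,a-1,\dots,1$. Each takes a symbol that currently carries the least total mass.
\end{enumerate}
\end{protocol}

\subsection{Some Useful Inequalities}

We first check that Step 3 can be carried out.

\begin{lemma}\label{lem:words}
If $n$ is large enough and $B(s)\le n^2$, then there are group words satisfying~\eqref{eq:good} for every $y$.
\end{lemma}

\begin{proof}
Choose the group words independently and uniformly, and fix $y$. For each follower, $n\Delta_i$ is a sum of $m$ independent copies of $\xi$. Different groups are independent.

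Let $\theta=m/(q\tau)^2$ and $c=\min\{2\eta^2/q^2,\lambda\eta\}$. We claim that for all $u\ge0$,
\begin{equation}\label{eq:tail}
\Pr[e_i>u]\le2\beta(s_i)\,e^{-cm}\,e^{-2\theta u^2}.
\end{equation}
If $s_i>0$, Hoeffding's inequality bounds the left side by $2\exp(-2m(\eta+u/\tau)^2/q^2)$, which suffices.

If $s_i\le0$, put $u_1=d-s_i/\tau>0$. The event is $n\Delta_i/m>u_1+u/\tau$. It is impossible if $u_1+u/\tau\ge q-1$. Otherwise Chernoff's bound gives probability at most $\exp(-mI(u_1+u/\tau))$. By $I''\ge4/q^2$, $I'(u_1)\ge0$ and~\eqref{eq:tangent},
\[
mI(u_1+u/\tau)\ \ge\ mI(u_1)+2\theta u^2\ \ge\ \lambda\eta m-\lambda ns_i+2\theta u^2.
\]
This proves~\eqref{eq:tail}.

Integrating~\eqref{eq:tail} gives $\E e^{\theta e_i^2}\le1+2\beta(s_i)e^{-cm}$. Within a group $\Gamma$, convexity gives
\[
\exp\Big(\frac\theta q\sum_{i\in\Gamma}e_i^2\Big)\le1+\frac1q\sum_{i\in\Gamma}\big(e^{\theta e_i^2}-1\big).
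\]
Taking expectations and multiplying over the groups,
\[
\E\exp\Big(\frac\theta q\sum_ie_i^2\Big)\le\exp\big(2B(s)e^{-cm}/q\big)\le2
\]
for large $n$. By Markov's inequality, the first condition in~\eqref{eq:good} fails with probability at most $2e^{-qm}$.

Next, $\E\beta(s_i')\le\beta(s_i)$. This is trivial if $s_i>0$, and it follows from the last part of~\eqref{eq:tangent} if $s_i\le0$. For each group, $\frac1q\sum_{i\in\Gamma}\beta(s_i')$ lies in $[0,1]$, and $e^u\le1+2u$ on this interval. Hence
\[
\E\exp\Big(\frac1q\sum_i\beta(s_i')\Big)\le\exp(2B(s)/q).
\]
So the second condition fails with probability at most $e^{-qm}$. A union bound over $y$ finishes the proof, since $3q^me^{-qm}<1$ for large $m$.
\end{proof}

The function $f$ is not convex. The next lemma shows that the masses nevertheless have a simple form. Its last part says that consecutive leaders are well separated.

\begin{lemma}\label{lem:shape}
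In Protocol~\ref{prot:bob}:
\begin{enumerate}
\item[(i)] $\sum_ip_i\le2$;
\item[(ii)] $p_j=w_j$ for every leader $j$;
\item[(iii)] $p_i\le w_{a+1}$ for every follower $i$;
\item[(iv)] $z_j-z_{j+1}\ge\kappa w_j/(q-1)$ for $1\le j<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second term in~\eqref{eq:F} is continuously differentiable in $z$, with gradient $-p$. Raising all coordinates together raises $f$ at rate $\sum_jw_j\le2$, so minimality gives (i). Moving a single coordinate gives two more facts.
\begin{enumerate}
\item[(a)] Suppose exactly $j-1$ coordinates exceed $z_i$. Raising $z_i$ slightly raises $f$ at rate $w_j$, so $p_i\le w_j$.
\item[(b)] Suppose $z_i>0$ and exactly $j$ coordinates are at least $z_i$. Lowering $z_i$ slightly lowers $f$ at rate $w_j$, so $p_i\ge w_j$.
\end{enumerate}
Together these give (ii).

If $a=J$, then (iii) follows from (a), because $w_{J+1}$ is the largest weight. If $a<J$, then $z_{a+1}=z_{a+2}$ by the choice of $a$. Let $a+1,\dots,b$ be all the coins with this value, so $b\ge a+2$. By (a), their masses are at most $w_{a+1}$. If $z_b=0$, there are no further coins. Otherwise (b) gives $w_b\le p_b\le w_{a+1}$. But $w_j>w_{a+1}$ for $a+2\le j\le\ell+1$, so $b>\ell+1$. By (a), all later coins have mass $0$. This proves (iii).

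For (iv), let $g=z_j-z_{j+1}>0$. Exchanging these two coordinates leaves $f$ unchanged. By (ii) and minimality,
\[
(\kappa w_j)^2+(\kappa w_{j+1})^2\le(\kappa w_j+g)^2+(\kappa w_{j+1}-g)^2.
\]
Hence $g\ge\kappa(w_{j+1}-w_j)=\kappa w_j/(q-1)$.
\end{proof}

It follows that Eve gains almost nothing to first order.

\begin{lemma}\label{lem:balance}
For every $y$, we have $\sum_ip_i\Delta_i\le\eta\tau$.
\end{lemma}

\begin{proof}
Fix a round and let $P=\sum_ip_i$. Call the total mass on a symbol its \emph{load}. We show that every load is at most $(P+\eta)/q$.

Pad the last group with zero masses, so that each group puts one member on each symbol. Before the leaders are placed, two loads differ by at most the sum, over all groups, of the largest mass minus the smallest. The groups are sorted, so this sum is at most the largest follower mass, which is at most $w_{a+1}$. Hence $q$ times any load is at most
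\[
P-\sum_{i\le a}w_i+(q-1)w_{a+1}\le P+\eta,
\]
by~\eqref{eq:fill}. When leader $j$ is placed, the least load is at most $(P-\sum_{i\le j}w_i)/q$. After adding $w_j$, $q$ times that load is at most
\[
P-\sum_{i<j}w_i+(q-1)w_j\le P+\eta,
\]
again by~\eqref{eq:fill}.

Therefore $\sum_ip_i\,(q\cdot\one[v_i(t)=y(t)]-1)\le\eta$ in every round $t$. Summing over $t$ proves the lemma.
\end{proof}

We now bound the whole change in the potential. The leaders' words may be strongly correlated, so charging a second-order term for each would lose a factor $J$. We avoid this by letting $z$ move along with them.

\begin{lemma}\label{lem:drift}
If~\eqref{eq:good} holds, then $F(s')\le F(s)+3\eta\tau+q^4\tau^2/\kappa$.
\end{lemma}

\begin{proof}
We evaluate~\eqref{eq:F} for $s'$ at the point $z'\ge0$ given by
\[
z_j'=\max\{z_j+\Delta_j,\ z_a\}\quad(j<a),\qquad z_i'=z_i\quad(\text{all other }i).
\]

\emph{Leaders $j<a$.} These coins still hold the $a-1$ largest coordinates of $z'$. Their weights increase with rank, so the rearrangement inequality gives
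\[
f(z')-f(z)\le\sum_{j<a}w_j(z_j'-z_j).
\]
Recall that $\Delta_j\ge-\tau$. If $\kappa w_j\ge(q-1)\tau$, then $z_j'-z_j=\Delta_j$ by Lemma~\ref{lem:shape}(iv). For the remaining $j$, we have $z_j'-z_j\le\Delta_j+\tau$, and by~\eqref{eq:geom} their weights sum to at most $q(q-1)\tau/\kappa$. Hence
\[
f(z')-f(z)\le\sum_{j<a}p_j\Delta_j+q^2\tau^2/\kappa.
\]
Their quadratic terms do not increase, because $s_j'-z_j'\le s_j-z_j$.

\emph{Leader $a$, if $a\ge1$.} We have $(s_a'-z_a)_+^2\le(\kappa p_a+\Delta_a)^2$. So its quadratic term increases by at most $p_a\Delta_a+q^2\tau^2/(2\kappa)$.

\emph{Followers with $s_i\le0$.} Here $p_i=0$, and the new quadratic term is at most $e_i^2/(2\kappa)$.

\emph{Followers with $s_i>0$.} Let $\Delta_i^\circ=\operatorname{sign}(\Delta_i)\,e_i$, so that $|\Delta_i^\circ-\Delta_i|\le\eta\tau$. As $d\ge\eta$, we have $s_i'-z_i\le\kappa p_i+\Delta_i^\circ$. So the quadratic term increases by at most
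\[
p_i\Delta_i^\circ+\frac{e_i^2}{2\kappa}\le p_i\Delta_i+p_i\eta\tau+\frac{e_i^2}{2\kappa}.
\]

We add these bounds and apply Lemma~\ref{lem:shape}(i), Lemma~\ref{lem:balance} and~\eqref{eq:good}:
\[
F(s')-F(s)\le\eta\tau+2\eta\tau+\frac{(3q^2+q^4)\tau^2}{2\kappa}.
\]
Finally, $3q^2\le q^4$.
\end{proof}

\subsection{The List Decodability of the Code}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Bob plays Protocol~\ref{prot:bob} in each of the $r$ batches. There are at most $J$ leaders, so~\eqref{eq:good} gives $B(s')\le2B(s)+q^2m+J$. By induction, $B(s)\le2^r(1+q^2m+J)\le n^2$ throughout, provided $n$ is large. Thus Lemma~\ref{lem:words} applies in every batch.

By Lemma~\ref{lem:drift} and $h\ge q^4/(r\eta^2)$, the final adjusted scores satisfy
\[
F(s)\le3\eta+\frac{q^4}{r\eta h}\le4\eta.
\]

Suppose that $\ell+1$ coins finish with score at least $\eps$. Their adjusted scores are at least $\eps-s_0-d=6\eta$. The weights $w_{J+1},\dots,w_{\ell+1}$ sum to $1$, so $f(s_+)\ge6\eta$.

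The function $f$ is monotone. It is also $\|w\|$-Lipschitz, because sorting does not increase Euclidean distances. For every $z\ge0$ we have $s_+\le z+(s-z)_+$, and therefore
\[
f(s_+)\le f(z)+\|w\|\,\|(s-z)_+\|\le f(z)+\frac{\|(s-z)_+\|^2}{2\kappa}+\frac{\kappa\|w\|^2}2.
\]
Minimizing over $z$ gives $6\eta\le F(s)+\kappa/h\le5\eta$, a contradiction.

So Bob wins with $K=\lfloor e^{nI(\eps_0)}\rfloor$ coins for every large multiple $n$ of $r$. For messages of length $k$, take the least such $n$ with $K\ge2^k$.
\end{proof}

\section{The Binary Radius and Delayed Feedback}

We finish by deriving the two consequences stated in the introduction.

\radius*

\begin{proof}
For $q=2$ we have $\alpha(\eps)=\frac12-\frac\eps2$. If $L_2(\eps,r)\le\ell$, then Theorem~\ref{thm:attack} gives $\eps\ge2^{-\ell-8}$ and $\eps\ge\sqrt{c_2/(r\ell)}$. This proves the lower bounds on $\delta$.

For the upper bounds, Theorem~\ref{thm:main} gives
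\[
L_2(\eps,r)\le\log_2\frac1\eps+8+\frac{1024}{r\eps^2}.
\]
The right side is at most $\ell$ for $\eps=2^{9-\ell}+32/\sqrt r$. If $r\le2^\ell$, it is also at most $\ell$ for $\eps=256/\sqrt{r\ell}$, because then $\log_2\frac1\eps+8\le(\ell+\log_2\ell)/2\le0.8\ell$ and the last term is $\ell/64$. Whenever one of these values of $\eps$ is at least $1$, the bound $\delta\le\eps/2$ is trivial.
\end{proof}

Say that feedback has \emph{delay} $n/r$ if Alice's $t$'th symbol may depend only on $x$ and the symbols received in rounds up to $t-n/r$.

\begin{corollary}\label{cor:delay}
For every integer $r\ge2$, the least list size that corrects an $\alpha(\eps)$ fraction of errors with feedback of delay $n/r$ is $\Theta_q\big(1+\log\frac1\eps+\frac1{r\eps^2}\big)$.
\end{corollary}

\begin{proof}
Cut a code with delay $n/r$ into $r$ blocks of length at most $\lceil n/r\rceil$. Each block depends only on what was received in earlier blocks, so Theorem~\ref{thm:attack} applies.

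Conversely, cut the $n$ rounds into $2\lfloor r/2\rfloor$ equal blocks. Feedback about a block arrives before the next block but one begins. Alice sends her message twice using Theorem~\ref{thm:codes} with $\lfloor r/2\rfloor$ batches and $\eps_0=\eps/8$, once in the odd blocks and once in the even blocks. One of the two copies suffers at most an $\alpha(\eps)$ fraction of errors. Bob outputs the union of the two lists.
\end{proof}

\end{document}
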